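\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}

\title{Group Testing at the Optimal Rate With Constant Tests-per-Item and Sublinear-Time Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonadaptive group testing with $K=\Theta(N^\theta)$ defectives among $N$ items. The optimal number of tests is known, but the decoders that attain it examine every item, while faster decoders need a constant factor more tests. We give a design, with every item in the same number of tests, that attains the optimal rate for every $\theta\in(0,1)$ and is decoded in time $O(K^{1+\rho(\theta)}\log N)$. Here $\rho(\theta)<0.553$, the time is always sublinear in $N$, and $\rho(\theta)=0$ for $\theta\ge0.53$. If a lookup table of polynomial size is built along with the design, the time drops to the optimal $O(K\log N)$ for every $\theta$. Without that table, we improve the best known rate for $O(K\log N)$-time decoding at every $\theta$, and we attain rate $1$ in this time for approximate recovery.
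\end{abstract}

\section{Introduction and definitions}

Group testing, which goes back to Dorfman \cite{dorfman}, is the task of finding a few defective items in a large population by testing pools of items. A test reveals only whether its pool contains a defective. We consider the noiseless nonadaptive problem, in which all pools are fixed before any outcome is seen. See \cite{survey} for a survey.

There are $N$ items. The defective set $\K$ is a uniformly random subset of known size $K=\Theta(N^\theta)$, where $\theta\in(0,1)$ is fixed. We write
\[
 n=\log_2K,\qquad \beta=\frac{1-\theta}{\theta},
\]
so that $\log_2(N/K)=\beta n+O(1)$. The binary entropy in bits is $h$, and `w.h.p.' means with probability tending to $1$ as $N\to\infty$. Implied constants may depend on $\theta$ and on the slack $\epsilon$ in the number of tests.

\begin{definition}
A \emph{design} is a random matrix $\mathsf X\in\{0,1\}^{T\times N}$, independent of $\K$, whose rows are the $T$ pools. A test is \emph{positive} if its pool meets $\K$, and \emph{negative} otherwise. The design has \emph{constant column weight} if all items are in equally many tests. A decoder \emph{succeeds} if it outputs $\K$.
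\end{definition}

\begin{definition}
\emph{Decoding time} is measured on a random access machine with $O(\log N)$-bit words. As in \cite{ps,wgg}, the design is specified by random hash values, and it costs one step to read one of these values or one test outcome.
\end{definition}

The main theorem of Johnson, Aldridge and Scarlett \cite[Theorem~3]{jas} says that the DD algorithm, on a near-constant column weight design, succeeds w.h.p.\ with
\begin{equation}\label{eq:dd}
 \frac{1+\epsilon}{\ln2}\max\Big\{K\log_2\frac NK,\;K\log_2K\Big\}
\end{equation}
tests. Later work went in two directions. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{optimal} reached the optimal number of tests, with decoding time polynomial in $N$. Price and Scarlett \cite{ps} and Cheraghchi and Nakos \cite{cn} reached decoding time $O(K\log N)$, with more tests. Wang, Gabrys and Guruswami \cite{wgg} lowered the constant in the second approach, and asked how much further it can go.

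We bring the two directions together, with the following results.
\begin{itemize}
\item For every $\theta$, the optimal rate is achievable with decoding time sublinear in $N$. For $\theta\ge0.53$ the time is $O(K\log N)$. (Theorem \ref{thm:main})
\item With polynomial-time preprocessing of the design, the optimal rate is achievable in time $O(K\log N)$ for every $\theta$. (Theorem \ref{thm:table})
\item Without preprocessing, time $O(K\log N)$ allows a rate for exact recovery that tends to $1$ as $\theta\to0$. It allows rate $1$ for approximate recovery at every $\theta$. (Theorem \ref{thm:linear})
\end{itemize}
We do not obtain the optimal rate and the optimal time together, without preprocessing, when $\theta<0.529$.

Section \ref{sec:results} states the results and compares them with earlier work. Section \ref{sec:design} describes the design and the decoder, and Section \ref{sec:proofs} analyses them. Two routine lemmas are proved in the appendices.

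\section{Further definitions and main results}\label{sec:results}

\subsection{Limits on the rate and the decoding time}

The \emph{rate} of a design with $T$ tests is $\log_2\binom NK/T$. Put
\[
 T^*=\max\Big\{K\log_2\frac NK,\;\frac{K\log_2K}{\ln2}\Big\},
\]
which corresponds to the rate $\min\{1,\beta\ln2\}$. The following known result is our benchmark, and is not used in the proofs.

\begin{theorem}[\cite{optimal}, Theorems 1.1 and 1.2]\label{thm:known}
Let $K=\lceil N^\theta\rceil$ and $\epsilon>0$. With at most $(1-\epsilon)T^*$ nonadaptive tests, every decoder fails w.h.p. There is a design with at most $(1+\epsilon)T^*$ tests for which a decoder running in time polynomial in $N$ succeeds w.h.p.
\end{theorem}

For a fixed matrix, a decoder that reads at most $t$ outcomes has at most $2^t$ possible outputs, so it succeeds with probability at most $2^t/\binom NK$. Hence decoding time $O(K\log N)$ is optimal in our model.

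\subsection{Main results}

Our bounds involve the increasing concave function
\[
 F(x)=\frac{2^{x-1}h(2^{-x})}{\ln2},\qquad 0\le x\le1 .
\]
We have $F(1)=1/\ln2$ and $F(1/2)\approx0.890$. Let $\rho^*=F(1)-F(1/2)\approx0.5527$.

\begin{theorem}\label{thm:main}
For every $\theta\in(0,1)$ and $\epsilon>0$ there is a constant column weight design with at most $(1+\epsilon)T^*$ tests, and a decoder that succeeds w.h.p.\ in time $O(K^{1+\rho(\theta)}\log N)$. Here
\[
 \rho(\theta)=\max\Big\{0,\;\beta-\lambda^*F\Big(1-\frac1{2\lambda^*}\Big)\Big\}\le\rho^*,
 \qquad \lambda^*=\max\{1,\beta\ln2\}.
\]
In particular, the time is $O(K\log N)$ for $\theta\ge 1/(1+F(1/2))\approx0.529$.
\end{theorem}

For $\theta\ge\ln2/(1+\ln2)\approx0.409$, the exponent is $\rho(\theta)=\max\{0,\beta-F(1/2)\}$. It follows that the time is $O(\max\{K,N^{0.636}\}\log N)$ for every $\theta$. Compared with \eqref{eq:dd}, the theorem needs fewer tests for all $\theta<1/2$, with a saving of $30.7\%$ for $\theta\le0.409$.

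Our second result removes the exponent $\rho(\theta)$ by moving work to the design stage.

\begin{theorem}\label{thm:table}
For every $\theta\in(0,1)$ and $\epsilon>0$, a table depending only on the design of Theorem \ref{thm:main} can be built in time $N^{O(1)}$, such that a decoder with access to it succeeds w.h.p.\ in time $O(K\log N)$.
\end{theorem}

Our third result shows what time $O(K\log N)$ allows without such a table.

\begin{theorem}\label{thm:linear}
Let $\theta\in(0,1)$ and $\epsilon>0$. Each of the following is possible w.h.p., with a constant column weight design and decoding time $O(K\log N)$.
\begin{enumerate}
\item[(a)] Recovery of $\K$ from at most
\[
 (1+\epsilon)\max\Big\{K\log_2\frac NK+\rho^*K\log_2K,\;\frac{K\log_2K}{\ln2}\Big\}
\]
tests.
\item[(b)] Recovery of $\K$ up to $O(K^{1-\delta})$ false positives and false negatives, for some $\delta=\delta(\theta,\epsilon)>0$, from at most $(1+\epsilon)K\log_2(N/K)$ tests.
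\end{enumerate}
\end{theorem}

\subsection{Numerical comparison}

Table \ref{tab:rates} evaluates these formulas. The entries are asymptotic values, not simulations.

\begin{table}[h]
\centering
\caption{Rates for exact recovery, and decoding times without preprocessing}\label{tab:rates}
\begin{tabular}{llccccc}
\hline
Scheme & Time & $\theta=0.1$ & $0.25$ & $0.4$ & $0.5$ & $0.6$\\
\hline
DD \cite{jas} & $\Omega(N)$ & 0.693&0.693&0.693&0.693&0.462\\
SPIV \cite{optimal} & $\Omega(N)$ & 1&1&1&0.693&0.462\\
\cite[Theorem 2]{wgg} & $O(K^2\log N)$ & 0.693&0.693&0.693&--&--\\
\cite[Theorem 1]{wgg} & $O(K\log N)$ & 0.624&0.520&0.416&0.347&0.277\\
\hline
Theorem \ref{thm:linear}(a) & $O(K\log N)$ & 0.942&0.844&0.731&0.644&0.462\\
Theorem \ref{thm:main} & $O(K^{1+\rho(\theta)}\log N)$ & 1&1&1&0.693&0.462\\
\quad with $\rho(\theta)=$ & & 0.506&0.521&0.550&0.110&0\\
\hline
\end{tabular}
\end{table}

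\subsection{Related work}

For the design of \cite{jas}, it was shown in \cite{thresholds} that \eqref{eq:dd} is the true threshold of DD, and that exhaustive decoding reaches $T^*$. The polynomial-time algorithm SPIV of \cite{optimal} uses a spatially coupled design instead. We take three ideas from that paper: the coupling, the use of a weighted count of unexplained tests, and the plan of recovering $\K$ approximately before correcting the errors. SPIV scores every item, and this is the cost that we avoid.

The closest work on fast decoding is \cite{wgg}, which refines the splitting method of \cite{ps,cn}. It attains rate $(1-\theta)\ln2$ in time $O(K\log N)$. By searching exhaustively over part of each item's label, it also attains rate $\ln2$ in time $O(K^2\log N)$ for $\theta<1/2$. Theorems \ref{thm:linear}(a) and \ref{thm:main} improve on these two results respectively. The first step of our decoder is the splitting method itself, and we too search over part of the label when $\rho(\theta)>0$. Other fast schemes with $O(K\log N)$ tests, such as \cite{bmc,gacha}, do not aim for the sharp constant. Approximate recovery at rate $1$, with no limit on computation, is due to Scarlett and Cevher \cite{sc}.

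Turning code symbols into tests is an idea of Kautz and Singleton \cite{ks}. Random tree codes ending in a tail that carries no data come from sequential decoding \cite{forney}. Tree codes have also been used in unsourced multiple access \cite{ccs,fjc}, which is closely related to group testing \cite{lfp}. Our small lookup tables follow the method of \cite{four}.

The new ingredients are the way these are combined, and the correction step. The design reduces decoding to $O(K)$ local problems of $O(\log N)$ bits each, with no loss of rate. The correction step finds even those defectives that are masked in almost all of their tests, without scanning the items.

\section{Test design and decoder: further details}\label{sec:design}

All three theorems follow from one statement.

\begin{proposition}\label{prop:master}
Let $\lambda>\beta\ln2$, $\rho\ge0$ and a rational $\alpha\in(1/2,1)$ satisfy $\rho+\lambda F(\alpha)>\beta$. For every $\epsilon>0$ there is a constant column weight design with at most $(1+\epsilon)\lambda Kn/\ln2$ tests, for which the following hold.
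\begin{enumerate}
\item[(a)] For some $\delta>0$, w.h.p.\ $\K$ can be recovered up to $O(K^{1-\delta})$ errors in time $O(K^{1+\rho}\log N)$.
\item[(b)] If $2\lambda(1-\alpha)>1$, then w.h.p.\ $\K$ can be recovered exactly in the same time.
\item[(c)] In case (b), a table built from the design in time $N^{O(1)}$ reduces the decoding time to $O(K\log N)$.
\end{enumerate}
\end{proposition}

In outline, we split the items into cells, most of which hold at most one defective. Within its cell, an item is named by a message, which a tree code turns into about $\lambda n$ tests. The cells are decoded in batches, so that defectives found earlier explain some of the positive tests. A test in which a fraction $x$ of the load is still undecoded then supplies
\[
 f(x)=2^{x-1}\log_2\frac1{1-2^{-x}}
\]
bits about the message. We assign message bits only to the most informative fraction $\alpha$ of an item's tests. The other tests form a tail, which keeps distinct codewords far apart. About $\rho n$ message bits are left over, and we guess them.

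\begin{lemma}\label{lem:F}
The function $f$ is strictly decreasing on $(0,1]$, with $f(1)=1$ and $\int_0^xf=F(x)$. For $\lambda\ge1$,
\begin{equation}\label{eq:concave}
 \lambda F\Big(1-\frac1{2\lambda}\Big)\ge\frac\lambda{\ln2}-\rho^*.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:F}.\end{IEEEproof}

\subsection{Parameters}

For an integer $B$ with $\alpha B$ integral, let $\mu_{\rm h}$ and $\mu_{\rm t}$ be the averages of $f(s/B)$ over the integers $1\le s\le\alpha B$ and $\alpha B<s\le B$ respectively. Put $\bar\mu=\alpha\mu_{\rm h}+(1-\alpha)\mu_{\rm t}$. By Lemma \ref{lem:F},
\[
 1\le\mu_{\rm t}<\mu_{\rm h}\le F(\alpha)/\alpha\le2F(1/2)<1.8 .
\]
Moreover, $\alpha\mu_{\rm h}\to F(\alpha)$ and $\bar\mu\to1/\ln2$ as $B\to\infty$. We can therefore fix the following constants, in this order.
\begin{enumerate}
\item $B$ and $\xi\in(0,1/3)$ such that, with $\kappa=\mu_{\rm h}-3\xi$,
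\begin{equation}\label{eq:kappa}
 1<\kappa<1.8,\qquad \rho+\lambda\alpha\kappa>\beta,\qquad \lambda(\bar\mu-3\xi)>\beta .
\end{equation}
\item A power of two $\Lambda\ge3B/\epsilon$, a number $0<\gamma<\min\{1,\beta,\epsilon\lambda/12\}$, and an integer $r>1/\gamma$.
\item $\zeta\in(0,1/20]$, which in case (b) also satisfies
\begin{equation}\label{eq:zeta}
 2\lambda(1-\alpha-\zeta)>1,\quad\text{and hence}\quad\lambda(1-\zeta)>1 .
\end{equation}
\item $a>0$ with $5ra<1/2$ and $h(5ra)+6ra\le\zeta$.
\item A power of two $q$ with $q^{a^2}\ge16$ and $2^{\xi/2}+W/q<2^\xi$, where $W=1/(1-2^{-1/B})$.
\item A multiple $J$ of $B$ with $J>2\lambda\log_2(4q3^q)$.
\end{enumerate}
Finally, let $\ell$ be the least multiple of $\alpha(1-\alpha)B^2$ that is at least $\lambda n/J$. Put $L=J\ell=\lambda n+O(1)$ and $D=\lceil\sqrt\ell\,\rceil$. We assume throughout that $N$ is large.

\subsection{The design}

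\subsubsection{Cells and messages}
Number the items from $0$ to $N-1$. Let $Z=2^{\lceil(1+\gamma)n\rceil}$ and $b=\lceil\log_2(N/Z)\rceil$. Item $i$ belongs to \emph{cell} $i\bmod Z$ and has the $b$-bit \emph{message} $\lfloor i/Z\rfloor$. Cell $c$ has \emph{class} $1+(c\bmod\Lambda)$. Note that
\begin{equation}\label{eq:b}
 2^b\le N/K,\qquad b\le\beta n\le(\bar\mu-3\xi)L\le2L .
\end{equation}

\subsubsection{Positions and slots}
There are $L$ \emph{positions}, arranged in $J$ \emph{blocks} of length $\ell$. Each position has a \emph{type} $s\in\{1,\dots,B\}$. In each of the first $\alpha J$ blocks, the positions are divided equally among the types $s\le\alpha B$, and we set $\mu_j=\mu_{\rm h}$ for such a block $j$. In each remaining block they are divided equally among the types $s>\alpha B$, and we set $\mu_j=\mu_{\rm t}$. Every type thus occurs $L/B$ times. A \emph{slot} is a pair consisting of a position and one of $q$ symbols.

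\subsubsection{The tree code}
Cut a message into chunks $m_0,\dots,m_J$ of lengths
\[
 b_0=\min\{b,\lfloor\rho n\rfloor\},\qquad
 b_j=\min\{\lfloor\kappa\ell\rfloor,\;b-b_0-\dots-b_{j-1}\}\quad(j\ge1).
\]
By \eqref{eq:kappa}, these use up all $b$ bits, and $b_j=0$ for $j>\alpha J$. In particular,
\begin{equation}\label{eq:bj}
 b_j\le(\mu_j-3\xi)\ell\qquad(1\le j\le J).
\end{equation}

A \emph{node} at level $j$ is a value of $(m_0,\dots,m_j)$. Its children are its extensions to level $j+1$, and the nodes at level $J$ are the messages. For $1\le j\le J$, take independent uniformly random binary matrices $G_j$ with $\ell\log_2q$ rows and $b_0+\dots+b_j$ columns. We write $G$ for this collection, which all cells share.

Multiplying a level-$j$ node by $G_j$ over $\mathbb F_2$ gives $\ell$ symbols, and so one slot at each position of block $j$. We say that the node \emph{uses} these slots. A message uses all $L$ slots used by the nodes on its path.

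\subsubsection{Main tests}
These are arranged in \emph{layers} $(p,g)$, for $1\le p\le\Lambda+B-1$ and $1\le g\le L/B$. Each layer has $Q=\lceil BK/(\Lambda\ln2)\rceil$ tests.

A cell $c$ of class $u$ sends its $g$th position of type $s$ to layer $(u+s-1,g)$. It maps the $q$ slots at that position into the layer by a uniformly random injection. These injections are independent over cells and positions. Together they give an injective map $\sigma_c$ from slots to tests. An item of cell $c$ is placed in the images under $\sigma_c$ of the slots used by its message.

\subsubsection{Splitting tests}
Write the cells as binary strings of length $\log_2Z$. For each $k$ with $\lfloor n\rfloor<k\le\log_2Z$, take $4K$ further tests, and assign each $k$-bit string to one of them independently and uniformly. An item is placed in the tests assigned to the prefixes of its cell.

All items are in equally many tests, and the number of tests is at most
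\[
 (\Lambda+B-1)\frac LBQ+4K(\gamma n+2)\le(1+\epsilon)\frac{\lambda Kn}{\ln2}.
\]

\subsection{The decoder}

\subsubsection{Splitting}
Start with all strings of length $\lfloor n\rfloor$. Repeatedly extend the current strings by one bit in both ways, keeping those whose splitting test is positive. This ends with a set $\CC$ of cells, which includes every cell holding a defective.

\subsubsection{Search}
We process the classes in increasing order, accepting at most one item from each cell $c\in\CC$. The \emph{view} of $c$ gives each slot one of three labels, with a weight, according to the slot's test.
\begin{itemize}
\item The slot is \emph{negative}, with weight $2^{\xi/2}-1$, if the test is negative.
\item It is \emph{explained}, with weight $1$, if the test is positive and contains an item accepted from an earlier class.
\item Otherwise it is \emph{unexplained}, with weight $1/(1-2^{-s/B})$, where $s$ is the type of its position.
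\end{itemize}
The \emph{score} of a node at level $j\ge1$ is the sum of the base-$2$ logarithms of the weights of its $\ell$ slots. Its \emph{threshold} is $(\mu_j-\xi)\ell$.

Start with all $2^{b_0}$ nodes at level $0$. At each level, keep those children of the current nodes whose scores reach the threshold. Give up on the cell if more than $2^{b_0}+1$ nodes are kept at some level. If exactly one message remains, and it names an item of $c$, accept that item.

\subsubsection{Repair}
Each $c\in\CC$ is now decoded afresh. Let $U_c$ be the set of slots whose tests are positive and contain no item that the search accepted from another cell.

A node at level $j\ge1$ is \emph{consistent} if it uses no negative slot. It is \emph{dim} if it uses fewer than $2ra\ell$ slots of $U_c$. A set of messages \emph{covers} if its members together use all but at most $2raL$ slots of $U_c$. For $z=0,1,\dots,J$, perform the following round.
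\begin{enumerate}
\item Grow the tree from all level-$0$ nodes. Keep a node if the nodes at levels $\ge1$ on its path, including itself, are all consistent and at most $z$ of them are dim.
\item Start with $S=\emptyset$ and go through the messages kept. Add a message to $S$ if it uses at least $aL$ slots of $U_c$ not yet used by $S$.
\item If $S$ covers, output those $m\in S$ for which $S\setminus\{m\}$ does not cover, and finish with this cell.
\end{enumerate}
The final estimate consists of the items named by these outputs.

\subsection{Note on practical feasibility}

The random choices specifying the design occupy $O(K^{1+\gamma}\log N)$ words, where $\gamma$ can be arbitrarily small. The matrix $\mathsf X$ is never read by the decoder. On the other hand, $q$ and $J$ are very large constants, and so is the degree of the polynomial in Theorem \ref{thm:table}. Our results are asymptotic, and we do not claim that this decoder competes with DD at practical sizes.

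\section{Proofs of main results}\label{sec:proofs}

\subsection{Concentration}

Call the pair $(\K,\CC)$ \emph{regular} if:
\begin{itemize}
\item no cell holds more than $r$ defectives;
\item at most $K^{1-\gamma/2}$ defectives share a cell with another defective;
\item each class holds $K/\Lambda\pm K^{2/3}$ defectives;
\item the splitting step keeps at most $3K$ strings of each length, so that $|\CC|\le3K$.
\end{itemize}

Each layer receives one position from each of at most $B$ classes. Let $\TT_c$ be the following event: for every layer and every set of $e$ classes sent to it, the proportion of its tests containing no defective of these classes from outside cell $c$ is $2^{-e/B}\pm1/n$.

Call $G$ \emph{good} if any two messages that first differ in chunk $j$ share at most $a^2L$ slots in the blocks numbered $j$ or higher.

\begin{lemma}\label{lem:conc}
W.h.p.\ $(\K,\CC)$ is regular and $G$ is good. Given any regular pair, w.h.p.\ $\TT_c$ holds for all $c$.
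\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:conc}.\end{IEEEproof}

The pair $(\K,\CC)$ is independent of $G$ and of the maps $\sigma_c$. Except where stated, we condition on a regular pair, and all estimates are uniform in it.

\subsection{Conditional distribution of a view}

Fix a cell $c$. A node is \emph{true} if it is a prefix of the message of a defective in $c$, and \emph{false} otherwise. A slot is \emph{occupied} if a defective in $c$ uses it. It is \emph{masked} if its test contains a defective from another cell. As $\sigma_c$ is injective, an unoccupied slot has a positive test exactly when it is masked.

The \emph{ideal view} of $c$ is the view that would arise if the items accepted from earlier classes were exactly the defectives of those classes.

Let $\FF_c$ be the $\sigma$-field generated by $G$ and the maps $\sigma_{c'}$ with $c'\ne c$. It determines $\TT_c$. Given $\FF_c$, the injections at the different positions of $c$ are still independent. This remains so if we also condition on the images of the occupied slots.

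\begin{lemma}\label{lem:slot}
Condition on $\FF_c$, and suppose that $\TT_c$ holds.
\begin{enumerate}
\item[(i)] A slot is masked with probability at most $1/2+o(1)$, even given the images of any other slots.
\item[(ii)] In the ideal view, the base-$2$ logarithm of the weight of an occupied slot of type $s$ has mean at least $f(s/B)-o(1)$.
\item[(iii)] In the ideal view, the weight of an unoccupied slot has mean at most $2^{\xi/2}+o(1)$.
\item[(iv)] Let $M\in\{\ell,L\}$, and take $d\le M$ slots at distinct positions. The probability that at most $5raM$ of them are unmasked is at most $2^{-d+\zeta M}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Given the images of any other slots, the image of a slot is uniform on all but at most $q$ tests of its layer. At most $B$ classes are sent to that layer, so $\TT_c$ gives (i).

The layer of a position of type $s$ receives $e\le B-s$ classes that precede the class of $c$, and $e'\le s$ other classes. An occupied slot is unexplained with probability $2^{-e/B}+o(1)\ge2^{s/B-1}-o(1)$, and is otherwise explained. This gives (ii).

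An unoccupied slot is explained with probability $1-2^{-e/B}+o(1)$, and unexplained with probability $2^{-e/B}(1-2^{-e'/B})+o(1)$. These two labels contribute at most $1+o(1)$ to its mean weight, and the negative label contributes at most $2^{\xi/2}-1$. This gives (iii).

For (iv), there are at most $2^{h(5ra)M}$ choices for the set of unmasked slots. By (i), each has probability at most $2^{-d+5raM+o(M)}$. The claim follows from the choice of $a$.
\end{IEEEproof}

\subsection{Proof of approximate recovery}

We first show that most cells would be decoded correctly from their ideal views, with some margin to spare.

\begin{definition}
Given a view of $c$ and a number $y\ge0$, a node \emph{survives} if every node at a level $\ge1$ on its path, including itself, scores at least its threshold minus $y$. The cell is \emph{$y$-safe} in this view if:
\begin{itemize}
\item it holds at most one defective;
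\item every true node at a level $\ge1$ scores at least its threshold plus $y$;
\item at most $2^{b_0}$ false nodes survive at each level, and none survives at level $J$.
\end{itemize}
\end{definition}

The search decodes $c$ correctly if $c$ is $0$-safe in its actual view. Changing one label changes any score by at most $A=\log_2\big(W/(2^{\xi/2}-1)\big)$. Hence
\begin{equation}\label{eq:stable}
 \text{a $(y+AD)$-safe cell remains $y$-safe if at most $D$ labels are changed.}
\end{equation}
Let $\BB_k$ be the set of cells in $\CC$ that are not $kAD$-safe in their ideal views. Thus $\BB_1\subseteq\BB_3$.

\begin{lemma}\label{lem:few}
There is a constant $\delta>0$ such that w.h.p.\ $|\BB_3|\le K^{1-\delta}$.
\end{lemma}

\begin{IEEEproof}
Let $c\in\CC$ hold at most one defective, and put $y=3AD=o(\ell)$. All probabilities and expectations in this proof are restricted to the event $\TT_c$.

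Given $\FF_c$, the score of the true node at level $j$ is a sum of $\ell$ independent bounded terms. By Lemma \ref{lem:slot}(ii), its mean is at least $(\mu_j-o(1))\ell$. By Hoeffding's inequality, it is below $(\mu_j-\xi)\ell+y$ with probability $2^{-\Omega(\ell)}$.

Next fix a false node at level $j\ge1$. Let $i$ be the first level at which its path is false, and put $i'=\max\{i,1\}$. If $c$ holds a defective, then at each level $k\in[i',j]$ the path differs from the true node by a nonzero vector, whose image under $G_k$ is uniform. So over the choice of $G$, the slots used by the path in blocks $i',\dots,j$ are occupied independently, each with probability $1/q$. If $c$ holds no defective, none is occupied.

Consider the product of the weights of these slots. We first condition on $\FF_c$, using Lemma \ref{lem:slot}(iii) for unoccupied slots and the bound $W$ for occupied ones. We then average over $G$. This bounds the expected product by
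\[
 \big(2^{\xi/2}+W/q+o(1)\big)^{(j-i'+1)\ell}\le2^{\xi(j-i'+1)\ell}.
\]
There are at most $2^{b_i+\dots+b_j}$ nodes with the given $i$ and $j$. By Markov's inequality, the expected number of them that survive is at most
\[
 2^{\,b_i+\dots+b_j-\sum_{k=i'}^j(\mu_k-2\xi)\ell+o(\ell)}.
\]
By \eqref{eq:bj}, this is at most $2^{-\xi\ell+o(\ell)}$ if $i\ge1$, and at most $2^{b_0-\xi\ell+o(\ell)}$ if $i=0$. When $i=0$ and $j=J$, it is at most $2^{-\xi L+o(\ell)}$ by \eqref{eq:b}.

We sum over the boundedly many pairs $(i,j)$ and apply Markov's inequality again. As $\ell=\Theta(n)$, we get $\pr(\{c\in\BB_3\}\cap\TT_c)\le K^{-2\delta}$ for some $\delta\in(0,\gamma/2)$. There are at most $3K$ such cells, and at most $K^{1-\gamma/2}$ cells hold two or more defectives. The lemma follows from Markov's inequality and Lemma \ref{lem:conc}.
\end{IEEEproof}

The next lemma shows that errors do not spread. Say that a slot of $c$ \emph{meets} a cell $c'$ if its test is in the image of $\sigma_{c'}$.

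\begin{lemma}\label{lem:isolate}
W.h.p., every $c\in\CC$ has fewer than $D$ slots that meet cells of $\BB_1\setminus\{c\}$.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal A$ be a set of at most $K^{1-\delta}$ cells other than $c$, determined by $\FF_c$. The slots of these cells are mapped to at most $qK^{1-\delta}$ tests in each layer. So the probability that $D$ slots of $c$ meet $\mathcal A$ is at most
\begin{equation}\label{eq:meet}
 \binom{qL}{D}\Big(\frac{qK^{1-\delta}}Q\Big)^D=K^{-\omega(1)}.
\end{equation}
Taking $\mathcal A$ to be a single cell, we see that w.h.p.\ no cell of $\CC$ has $D$ slots meeting any one other cell of $\CC$.

The set $\BB_1$ depends on $\sigma_c$, so \eqref{eq:meet} does not apply to it directly. Instead, delete the defectives of $c$, and recompute the main test outcomes and the ideal views. Let $\BB^{(c)}$ be the set of cells in $\CC\setminus\{c\}$ that are not $2AD$-safe in these new views. This set is determined by $\FF_c$.

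On the event of the first paragraph, the deletion changes fewer than $D$ labels in any other view. So \eqref{eq:stable} gives
\[
 \BB_1\setminus\{c\}\subseteq\BB^{(c)}\subseteq\BB_3\qquad\text{for all }c\in\CC .
\]
By Lemma \ref{lem:few}, w.h.p.\ all the sets $\BB^{(c)}$ therefore have size at most $K^{1-\delta}$. Now apply \eqref{eq:meet} with $\mathcal A=\BB^{(c)}$ when it has at most this size, and with $\mathcal A=\emptyset$ otherwise. A union bound over $c\in\CC$ completes the proof.
\end{IEEEproof}

Let $U_c^\circ$ be the set of occupied, unmasked slots of $c$. This is what $U_c$ would be if the search made no errors.

\begin{lemma}\label{lem:approx}
W.h.p.\ the search decodes every cell of $\CC\setminus\BB_1$ correctly, and
\begin{equation}\label{eq:U}
 |U_c\mathbin{\triangle}U_c^\circ|<D\qquad\text{for all }c\in\CC .
\end{equation}
In particular, the accepted set differs from $\K$ in $O(K^{1-\delta})$ items.
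\end{lemma}

\begin{IEEEproof}
Assume the conclusions of Lemmas \ref{lem:few} and \ref{lem:isolate}, and use induction on the class. Suppose that all errors in earlier classes are in cells of $\BB_1$. Then the actual and ideal views of $c$ differ only at slots meeting $\BB_1\setminus\{c\}$, and there are fewer than $D$ of these. If $c\notin\BB_1$, then \eqref{eq:stable} shows that $c$ is $0$-safe in its actual view, so it is decoded correctly.

It follows that $U_c$ and $U_c^\circ$ also differ only at slots meeting $\BB_1\setminus\{c\}$, which gives \eqref{eq:U}. Each cell of $\BB_1$ contributes at most $r+1$ errors.
\end{IEEEproof}

\subsection{Proof of exact recovery}

From now on we assume \eqref{eq:zeta}. The key fact is that a small cover must contain all the defectives of its cell.

\begin{lemma}\label{lem:cover}
W.h.p.\ the following holds for every $c\in\CC$. Let $S$ be a set of at most $2r/a$ messages, none of which uses a negative slot. Then $S$ covers if and only if it contains the messages of all defectives in $c$.
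\end{lemma}

\begin{IEEEproof}
We may assume \eqref{eq:U} and that $G$ is good. If $S$ contains all the defective messages, it leaves fewer than $D$ slots of $U_c$ unused, so it covers.

For the converse, let $d_j$ be the number of positions in blocks numbered $j$ or higher, so that $d_0=d_1=L$. Put $b_{\ge j}=b_j+\dots+b_J$. Call a defective \emph{$j$-hidden} if at most $5raL$ of its slots in those blocks are unmasked.

Suppose that $S$ covers but omits the message $m$ of a defective. Let $j$ be the largest index such that some member of $S$ first differs from $m$ in chunk $j$, with $j=0$ if $S$ is empty. As $G$ is good, each member of $S$ shares at most $a^2L$ slots with $m$ in blocks $j$ and higher. Hence the number of slots of $U_c^\circ$ that $m$ uses in those blocks is at most
\[
 (2r/a)\,a^2L+2raL+D\le5raL .
\]
So the defective is $j$-hidden, and one of the following events occurs.
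\begin{enumerate}
\item Some defective is $0$-hidden.
\item For some $j\ge1$ with $b_j>0$, a $j$-hidden defective has the same chunks $0,\dots,j-1$ as another defective in its cell.
\item For some $j\ge1$ with $b_j>0$, there is a $j$-hidden defective with no such companion, and some message $m'$ that first differs from it in chunk $j$ uses no negative slot.
\end{enumerate}

These events do not involve the decoder. We bound them for a defective in cell $c$ by conditioning on $\FF_c$, on the event that $\TT_c$ holds and $G$ is good. By Lemma \ref{lem:slot}(iv), the defective is $j$-hidden with probability at most $2^{-d_j+\zeta L}$.

\emph{First event.} The union bound gives $K2^{-(1-\zeta)L}$.

\emph{Second event.} Since $b_j>0$, each of the chunks $1,\dots,j-1$ has length $\lfloor\kappa\ell\rfloor\ge\ell$. Thus $b_{\ge j}\le b-(L-d_j)$. Here we also average over $\K$. By \eqref{eq:b}, the expected number of defectives with a companion is at most
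\[
 K^22^{b_{\ge j}}/N\le K2^{d_j-L}.
\]
Multiplying by $2^{-d_j+\zeta L}$ gives $K2^{-(1-\zeta)L}$ again.

\emph{Third event.} The message $m'$ first differs from each defective message of the cell in a chunk numbered at most $j$. So it uses at least $d_j-ra^2L$ unoccupied slots in blocks $j$ and higher, and all of these must be masked. The images of the occupied slots determine whether the defective is $j$-hidden. Given these images, Lemma \ref{lem:slot}(i) shows that the slots in question are all masked with probability at most $2^{-d_j+\zeta L}$.

There are at most $2^{b_{\ge j}}$ choices of $m'$. The last $(1-\alpha)L$ positions carry no message bits and $\kappa<2$, so $b_{\ge j}\le2(d_j-(1-\alpha)L)$. The union bound therefore gives
\[
 K2^{\,b_{\ge j}-2d_j+2\zeta L}\le K2^{-2(1-\alpha-\zeta)L}.
\]

Since $L\ge\lambda n$, all three bounds tend to zero by \eqref{eq:zeta}. There are boundedly many values of $j$, so Lemma \ref{lem:conc} completes the proof.
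\end{IEEEproof}

\begin{lemma}\label{lem:exact}
W.h.p., for every $c\in\CC$, the repair step outputs exactly the defectives of $c$. It finishes no later than the first round that keeps all their messages.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:U}, $|U_c|\le rL+D\le2rL$. Each message added to $S$ uses at least $aL$ new slots of $U_c$, so $|S|\le2r/a$. Hence Lemma \ref{lem:cover} applies to $S$ and to its subsets. If $S$ covers, then it contains all the defective messages, and $S\setminus\{m\}$ fails to cover exactly when $m$ is one of them. So any output is correct.

Now consider a round that keeps all the defective messages, as round $J$ does. When the pass ends, each of them uses fewer than $aL$ slots of $U_c$ that are not used by $S$. So at most $raL+D\le2raL$ slots of $U_c$ are unused, and $S$ covers.
\end{IEEEproof}

\subsection{Decoding time}

Later rounds of the repair step keep many more nodes than earlier ones. We show that they are rare enough to compensate.

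\begin{lemma}\label{lem:nodes}
W.h.p.\ the repair step keeps $O(K2^{b_0})$ nodes in total.
\end{lemma}

\begin{IEEEproof}
True nodes and level-$0$ nodes contribute $O(2^{b_0})$ per cell, so we need only count false nodes at levels $\ge1$. Call such a node \emph{close} if it shares at least $a^2\ell$ slots with some true node at its level, and \emph{far} otherwise. Over the choice of $G$, a given false node is close with probability at most
\begin{equation}\label{eq:close}
 r2^\ell q^{-a^2\ell}\le r2^{-3\ell},
\end{equation}
and these events are independent along a path. Under \eqref{eq:U}, a far node uses at most $ra^2\ell+D<2ra\ell$ slots of $U_c$, so it is dim.

Let $Y_{c,z}$ count the false nodes at levels $\ge1$ whose paths contain at most $z$ far nodes, all of them consistent. Under \eqref{eq:U}, this bounds the number of false nodes at levels $\ge1$ kept in round $z$.

For $z\ge1$, let $E_{c,z}$ be the event that some defective in $c$ has at least $z$ blocks in each of which at most $5ra\ell$ of its slots are unmasked. Let $E_{c,0}$ be the sure event. If round $z\ge1$ is reached, then by Lemma \ref{lem:exact} some defective has at least $z$ dim nodes on its path, and so $E_{c,z}$ occurs by \eqref{eq:U}. It therefore suffices to bound $\sum_{c,z}Y_{c,z}\II[E_{c,z}\cap\TT_c]$.

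Condition on $\FF_c$, with $\TT_c$ holding. This determines which nodes are far. The event $E_{c,z}$ depends only on the images of the occupied slots, and has probability $O(2^{-0.95z\ell})$ by Lemma \ref{lem:slot}(iv). A far node uses at least $(1-ra^2)\ell$ unoccupied slots, and $ra^2<0.05$. So given those images, Lemma \ref{lem:slot}(i) shows that $z'$ far nodes on one path are all consistent with probability at most $2^{-0.95z'\ell}$.

Classify the paths by their first false level, their last level, and which of their false nodes at levels $\ge1$ are close. There are $O(1)$ such patterns. Take a pattern with $k$ close nodes and $z'\le z$ far nodes, where $k+z'\ge1$. At most $r2^{b_0+1.8(k+z')\ell}$ paths have its first false level and last level. Averaging over $G$ with \eqref{eq:close}, the contribution of the pattern to $\ep\big[Y_{c,z}\II[E_{c,z}\cap\TT_c]\big]$ is
\[
 O\big(2^{\,b_0+1.8(k+z')\ell-3k\ell-0.95z'\ell-0.95z\ell}\big)
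 =O\big(2^{\,b_0-1.2k\ell-0.1z'\ell}\big)=o(2^{b_0}).
\]
We sum over patterns, rounds and cells, and apply Markov's inequality.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:master}]
The tests were counted in Section \ref{sec:design}, and Lemmas \ref{lem:approx} and \ref{lem:exact} give correctness. It remains to bound the time w.h.p., since the decoder can be halted when it exceeds the bound.

For a regular pair, splitting takes time $O(K\log N)$. We store, for each test, the number of accepted items in it, and update these counts after each class. All the views and all the sets $U_c$ can then be formed in total time $O(KqL)=O(K\log N)$.

By linearity, the symbols of the level-$j$ children of a node are
\[
 G_j(m_0,\dots,m_{j-1},0)+G_j(0,\dots,0,m_j).
\]
The first term is an offset, which can be computed in time $O(L)$. Given the offset, the children to be kept are determined by a labelling of the $q\ell$ slots of block $j$ with three labels. In the search, these are the labels of the view. In the repair step, they are `negative', `in $U_c$' and `neither'.

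For every block, offset and labelling, the decoder begins by making three lists of values of $m_j$: those that reach the threshold, those that are consistent and dim, and those that are consistent and not dim. By the choice of $J$, this takes time
\[
 3^{q\ell}q^\ell4^\ell L^{O(1)}=O(\sqrt K)\,L^{O(1)}=o(K).
\]
After that, each node kept costs time $O(L)$. This includes the work on $S$, since $|S|\le q/a=O(1)$. The search keeps $O(K2^{b_0})$ nodes by construction, and so does the repair step by Lemma \ref{lem:nodes}. As $2^{b_0}\le K^\rho$, this proves (a) and (b).

For (c), fix $G$. The messages returned for a cell, by either the search or the repair step, depend only on a labelling of its $qL$ slots with three labels. The two functions are the same for all cells. Each has $3^{qL}=N^{O(1)}$ possible inputs, returns $O(1)$ messages, and can be evaluated in time $N^{O(1)}$. We tabulate both in advance. Each cell then costs time $O(L)$ to form its two labellings, followed by two lookups.
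\end{IEEEproof}

\subsection{Proofs of the theorems}

In each case we apply Proposition \ref{prop:master} and then rescale $\epsilon$.

\begin{IEEEproof}[Proof of Theorems \ref{thm:main} and \ref{thm:table}]
Take $\lambda=(1+\epsilon)\lambda^*$ and $\rho=\rho(\theta)$. The function $\lambda F(1-1/(2\lambda))$ is strictly increasing, so $\rho+\lambda F(1-1/(2\lambda))>\beta$. Since $\lambda>1$, any rational $\alpha$ slightly below $1-1/(2\lambda)$ meets the conditions of parts (b) and (c). The number of tests is as claimed, because $\lambda^*Kn/\ln2=(1+o(1))T^*$. The bound $\rho(\theta)\le\rho^*$ follows from \eqref{eq:concave} and $\beta\le\lambda^*/\ln2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:linear}]
Take $\rho=0$. For (a), let $\lambda=(1+\epsilon)\max\{1,(\beta+\rho^*)\ln2\}$. Then \eqref{eq:concave} gives $\lambda F(1-1/(2\lambda))>\beta$, and we choose $\alpha$ as above. For (b), let $\lambda=(1+\epsilon)\beta\ln2$. Then $\lambda F(\alpha)>\beta$ for $\alpha$ close to $1$, and part (a) of the proposition applies.
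\end{IEEEproof}

\section{Conclusions and open questions}

The optimal rate of nonadaptive group testing is compatible with sublinear decoding time for every $\theta\in(0,1)$. It is compatible with the optimal time $O(K\log N)$ for $\theta\ge0.53$, and for every $\theta$ after polynomial-time preprocessing. The following questions remain open.
\begin{enumerate}
\item Does Theorem \ref{thm:table} hold without its table? There is a heuristic obstacle. Two items that each have only $d$ tests not shared with the other are confused with probability about $4^{-d}$, so exact recovery seems to need $d\ge\frac12\log_2K$. One would then want a code that has constant relative distance and can be decoded quickly at rates arbitrarily close to capacity. We know of no such code for this channel.
\item Can the constants be reduced enough to beat DD at realistic sizes?
\item Does the method extend to noisy tests? The search already gives negative tests a positive weight, but the repair step relies on their being reliable.
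\end{enumerate}

\appendices

\section{Properties of the function $F$}\label{app:F}

\begin{IEEEproof}[Proof of Lemma \ref{lem:F}]
Put $p=2^{-x}$. Then
\[
 f(x)=\frac{-\log_2(1-p)}{2p}=\frac1{2\ln2}\sum_{k\ge1}\frac{p^{k-1}}k .
\]
This is strictly increasing in $p$, hence strictly decreasing in $x$, and it equals $1$ at $p=1/2$.

Next, $F(x)=h(p)/(2p\ln2)$. The derivative of $h(p)/p$ is $p^{-2}\log_2(1-p)$, and $dp/dx=-p\ln2$. So $F'=f$ on $(0,1]$. Also $F$ is continuous at $0$, with $F(0)=0$.

Finally, $\lambda\big(F(1)-F(1-1/(2\lambda))\big)$ is half the average of $f$ over $[1-1/(2\lambda),1]$. For $\lambda\ge1$, this is at most half its average over $[1/2,1]$, which is $\rho^*$.
\end{IEEEproof}

\section{Concentration estimates}\label{app:conc}

\begin{IEEEproof}[Proof of Lemma \ref{lem:conc}]
\emph{Regularity.} A cell contains at most $2N/Z$ items. So the probability that some cell holds more than $r$ defectives is at most $Z(2K/Z)^{r+1}=O(K^{1-\gamma r})=o(1)$. The expected number of pairs of defectives sharing a cell is $O(K^{1-\gamma})$, and Markov's inequality gives the second condition. Since $\Lambda$ divides $Z$, each class has $N/\Lambda\pm1$ items. Its number of defectives is hypergeometric with variance at most $K$, and Chebyshev's inequality gives the third condition.

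For the fourth we argue as in \cite{ps,cn}. There are at most $K$ initial strings. Suppose that at most $3K$ strings of some length are kept. At most $K$ of their extensions are prefixes of cells holding defectives, and we condition on the tests assigned to these. Each of the other extensions, of which there are at most $6K$, is then kept independently with probability at most $1/4$. By Hoeffding's inequality, more than $2K$ are kept with probability $\mathrm e^{-\Omega(K)}$. We take a union bound over the $O(n)$ lengths.

\emph{Goodness.} Fix a nonzero difference of two messages, whose first nonzero chunk is $j$. Its symbols in blocks $j$ and higher are independent and uniform. So more than $a^2L$ of them vanish with probability at most $2^Lq^{-a^2L}\le2^{-3L}$. By \eqref{eq:b}, there are at most $2^{2L}$ differences.

\emph{The events $\TT_c$.} Fix a regular pair, the code $G$, a layer, and $e\ge1$ of the classes sent to that layer. These classes hold $(1+o(1/n))eK/\Lambda$ defectives that are alone in their cells. Those defectives fall independently and uniformly among the $Q$ tests of the layer. The expected proportion of tests that they miss is therefore $2^{-e/B}+o(1/n)$.

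Moving one defective changes the number of missed tests by at most $1$. By McDiarmid's inequality \cite{mcdiarmid}, the proportion is within $1/(2n)$ of its mean except with probability $\exp(-\Omega(K/n^2))$. We take a union bound over the $O(n)$ choices of layer and classes. Finally, adding the defectives that share cells, and removing those of any one cell $c$, changes each proportion by $O(K^{-\gamma/2})=o(1/n)$.
\end{IEEEproof}

\end{document}
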